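\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Unavoidable Rate Loss of\\ Bit-Interleaved Coded Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate of bit-interleaved coded modulation (BICM) over the Gaussian channel is studied when the constellation, its size, its labeling, and the probabilities of the independent bits can all be chosen freely. It is shown that in any fixed number of dimensions, the supremum of these rates is strictly below the channel capacity at every signal-to-noise ratio $\rho>0$. The smallest possible loss is determined up to constant factors to be $\min\{\rho^4,1\}$, so it does not vanish at high $\rho$. As $\rho\to0$, it equals $(1+o(1))\rho^4/12$ nats per dimension, which is attained by antipodal signaling. It is also shown that the loss disappears if the bits of a label may be dependent: bit-wise decoding then approaches capacity with one-dimensional constellations.
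\end{abstract}

\begin{IEEEkeywords}
Additive white Gaussian noise, bit-interleaved coded modulation, bit-metric decoding, channel capacity, labeling, shaping.
\end{IEEEkeywords}

\section{Introduction and Motivation}

A coded modulation scheme combines a channel code with a nonbinary constellation, the classical examples being trellis codes~\cite{Ung} and multilevel codes~\cite{Imai}. If the decoder works with symbol likelihoods, the constellation need not cost any rate. Even with equiprobable points, suitable one-dimensional constellations approach the capacity of the additive white Gaussian noise (AWGN) channel~\cite{Sun}.

Most standards rely instead on bit-interleaved coded modulation (BICM)~\cite{Zehavi,Caire}, where the decoder sees one reliability value per bit. The rate of BICM is the sum of the mutual informations between the individual bits and the channel output. The same sum is the rate of multilevel coding with parallel independent decoding~\cite{Wachs}, and the generalized mutual information of the bit-wise decoder~\cite{Mart09,Scarlett}.

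Much work has gone into bringing this rate close to capacity. The positions of the points were optimized numerically in~\cite{Barsoum} and the bit probabilities in~\cite{Shaping}, and small gaps were reported. At low signal-to-noise ratio (SNR), the first two terms of the rate were found in~\cite{Mart08}, and the schemes with an optimal first term were characterized in~\cite{AA11,AA13}. The high-SNR behavior of a fixed one-dimensional constellation was found in~\cite{ABAK}. Dependent bits were introduced in~\cite{Boch,BSS} and reduce the gap further. These results leave a basic question unanswered: can BICM achieve capacity when the constellation is unrestricted? We know of no earlier upper bound below capacity, at any SNR, that holds for all constellations.

A useful way of locating the loss was given by Ivanov \emph{et al.}~\cite{Ivanov}, who studied pairwise error probabilities for Gray-labeled $16$-point quadrature amplitude modulation. They tabulated the symbol metric differences (SMDs) of the symbol-wise and the bit-wise decoders, and traced the loss to the few entries in which the two tables disagree.

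In this paper, we compare the two decoders in terms of achievable rates and for arbitrary constellations. Every split of the bit positions into two groups produces tables with four labels, on which the two decoders can agree only if the four points form a rectangle. We show that a constellation which nearly passes all these tests is far from Gaussian. Our main result is that BICM does not achieve capacity at any SNR in any fixed dimension. We find the order of the least possible loss at every SNR and its exact leading term at low SNR. Finally, we prove that bit-wise decoding does approach capacity when the bits may be dependent.

\section{System Model}

\subsection{Modulator and Channel}

Logarithms are natural and $|\cdot|$ is the Euclidean norm. We fix a dimension $N\ge1$; the case $N=2$ is the complex channel. A \emph{scheme} consists of an integer $m$, a label $B=(B_1,\dots,B_m)$ of independent bits, and a map $f:\{0,1\}^m\to\R^N$. The map specifies both the constellation and its labeling, and need not be one-to-one. The distribution $P$ of $B$ is an arbitrary product distribution. Constant bits can be deleted, so we assume $P(b)>0$ for all $b$.

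The channel input is $X=f(B)$, subject to $\E|X|^2\le N\rho$, where $\rho$ is the SNR. The output is
\begin{equation}
Y=X+Z,\qquad Z\sim\Nor(0,I_N).
\end{equation}
We denote the densities of $Z$, $Y$, and $\Nor(0,(1+\rho)I_N)$ by $\phi$, $p$, and $\gamma$, respectively. The capacity per dimension is $C(\rho)=\frac12\log(1+\rho)$.

\subsection{Symbol-Wise Decoder}

The symbol-wise decoder uses the likelihood $\phi(y-f(b))$ and achieves $I(X;Y)/N$ nats per dimension. Its SMD between the labels $b$ and $b'$ is
\begin{equation}\label{eq:smd}
\Lambda(b,b')=\tfrac12|y-f(b')|^2-\tfrac12|y-f(b)|^2.
\end{equation}
The posterior distribution of the label is
\begin{equation}\label{eq:post}
\mu_y(b)=P(b)\phi(y-f(b))/p(y).
\end{equation}

\subsection{Bit-Wise Decoder}

The bit-wise decoder retains only the marginals of $\mu_y$, whose product we denote by $\nu_y$. Its SMD has the form $\sum_j(b_j-b'_j)L_j(y)$, where $L_j$ is the log-likelihood ratio of the $j$th bit. The BICM rate is~\cite{Caire,Mart09,Shaping}
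\begin{equation}\label{eq:rate}
R=\frac1N\sum_{j=1}^m I(B_j;Y).
\end{equation}
The object of this paper is the least possible loss
\begin{equation}
\Delta_N(\rho)=C(\rho)-\sup R,
\end{equation}
where the supremum is over all $m$, $P$, and $f$ that meet the power constraint. Since $m$ is unbounded, a positive loss for every single scheme would not imply $\Delta_N(\rho)>0$. All estimates below must therefore be uniform in $m$.

\section{Symbol vs. Bit Metrics}

\subsection{Decomposition of the Loss}

Let $\mathsf D(\cdot\|\cdot)$ denote relative entropy, and define
\begin{equation}
D=\mathsf D(p\|\gamma),\qquad T=\int p(y)\,\mathsf D(\mu_y\|\nu_y)\,dy.
\end{equation}
These two quantities measure the shaping loss and the loss of the bit-wise decoder. The following lemma is standard.

\begin{lemma}\label{lem:dec}
Every scheme satisfies $N(C(\rho)-R)\ge D+T$.
\end{lemma}

\begin{IEEEproof}
We have $T=\sum_jH(B_j|Y)-H(B|Y)$, and $H(B)=\sum_jH(B_j)$ by independence. Thus $NR=I(X;Y)-T$. Since $\E|Y|^2\le N(1+\rho)$, the differential entropy of $Y$ is at most that of $\gamma$ minus $D$. Hence $I(X;Y)\le NC(\rho)-D$.
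\end{IEEEproof}

\subsection{Four-Point Comparison of the SMDs}

Fix $S\subseteq\{1,\dots,m\}$. Given labels $b$ and $b'$, let $\tilde b$ and $\tilde b'$ be obtained from them by exchanging their bits in $S$. Let $x,x',\tilde x,\tilde x'$ be the four corresponding points. We call a function of the label \emph{additive} if it is a sum of functions of one bit each. Every additive function $Q$ satisfies
\begin{equation}\label{eq:add}
Q(b)+Q(b')-Q(\tilde b)-Q(\tilde b')=0.
\end{equation}
Identities of this kind are also used in direct sum testing~\cite{Dinur}.

By~\eqref{eq:add}, the bit-wise decoder assigns the same SMD to the pairs $(b,\tilde b)$ and $(\tilde b',b')$. By~\eqref{eq:smd}, the symbol-wise decoder does so for all $y$ if and only if both
\begin{equation}\label{eq:aq}
a=x+x'-\tilde x-\tilde x',\qquad q=|x-x'|^2-|\tilde x-\tilde x'|^2
\end{equation}
vanish. The segments $xx'$ and $\tilde x\tilde x'$ must then have the same midpoint and length, so they are the diagonals of a possibly degenerate rectangle. For the constellation $\{\pm1,\pm3\}$ with $b=00$, $b'=11$, and $S=\{1\}$, a Gray labeling gives $q=0$ but $a\ne0$, whereas the natural labeling gives $a=0$ but $q\neq0$.

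To quantify the disagreement, we put $\alpha=e^{-|x-x'|^2/8}$, $\beta=e^{-|\tilde x-\tilde x'|^2/8}$, and
\begin{equation}\label{eq:delta}
\delta_S=(\alpha-\beta)^2+2\alpha\beta\bigl(1-e^{-|a|^2/16}\bigr).
\end{equation}

\begin{lemma}\label{lem:rect}
If the two labels are drawn independently from $P$, then $\E\,\delta_S\le2^{3+N/2}\,T$ for every $S$.
\end{lemma}

\begin{IEEEproof}
Relative entropy dominates the squared Hellinger distance, so
\begin{equation*}
\bigl\|\sqrt{\mu_y\otimes\mu_y}-\sqrt{\nu_y\otimes\nu_y}\bigr\|_2^2\le2\,\mathsf D(\mu_y\|\nu_y).
\end{equation*}
The exchange of bits preserves $\nu_y\otimes\nu_y$. By the triangle inequality, the sum over $b,b'$ of
\begin{equation*}
\Bigl(\sqrt{\mu_y(b)\mu_y(b')}-\sqrt{\mu_y(\tilde b)\mu_y(\tilde b')}\Bigr)^2
\end{equation*}
is at most $8\,\mathsf D(\mu_y\|\nu_y)$. We have $P(b)P(b')=P(\tilde b)P(\tilde b')$ and $\sqrt{\phi(y-x)\phi(y-x')}=\alpha\,\phi(y-\frac{x+x'}2)$. Hence~\eqref{eq:post} gives
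\begin{multline*}
\E\Bigl[\Bigl(\alpha\,\phi\bigl(y-\tfrac{X+X'}2\bigr)-\beta\,\phi\bigl(y-\tfrac{\tilde X+\tilde X'}2\bigr)\Bigr)^2\Bigr]\\
\le8p(y)^2\,\mathsf D(\mu_y\|\nu_y).
\end{multline*}
We now integrate over $y$. The left side becomes $(4\pi)^{-N/2}\E\,\delta_S$, because $\int\phi(y-u)\phi(y-v)\,dy=(4\pi)^{-N/2}e^{-|u-v|^2/4}$. The right side becomes at most $8(2\pi)^{-N/2}T$, because $p\le(2\pi)^{-N/2}$.
\end{IEEEproof}

\section{Loss for Arbitrary Constellations}

In this section, we first show that the loss is bounded away from zero outside the low-SNR regime, and then find its behavior as $\rho\to0$. We work with sequences of schemes and suppress the sequence index. The values of $m$, $P$, $f$, and $\rho$ may all change along a sequence.

\subsection{Moderate and High SNR}

We use two classical results. If moment generating functions converge near the origin to that of a distribution, then the distributions converge weakly to it~\cite{Curtiss}. If the sum of two independent random variables is Gaussian, then both are Gaussian, possibly degenerate~\cite{Cramer}. Both results extend to vectors by taking one-dimensional projections.

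\begin{theorem}\label{th:high}
For every $N$ and every $\rho_0>0$,
\begin{equation*}
\inf_{\rho\ge\rho_0}\Delta_N(\rho)>0.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Otherwise, Lemma~\ref{lem:dec} gives a sequence of schemes with $\rho\ge\rho_0$ and $D+T\to0$. We pass to subsequences freely.

\emph{1) Choice of an output.} Let
\begin{equation*}
\varepsilon(y)=\|\mu_y-\nu_y\|_1+|p(y)/\gamma(y)-1|.
\end{equation*}
Pinsker's inequality gives $\int\gamma\varepsilon\le\sqrt{2T}+3\sqrt{2D}\to0$. The ball $\mathcal A=\{|y|\le\sqrt{1+\rho}\}$ has a positive $\gamma$-measure that depends only on $N$. For $y\in\mathcal A$ and $|u|<1$, we have $\gamma(y)\le e^{3/2}\gamma(y+u)$. Averaging over $y\in\mathcal A$ with weight $\gamma$ therefore yields points $y_0\in\mathcal A$ with
\begin{equation*}
\varepsilon(y_0)+\int_{|u|<1}\varepsilon(y_0+u)\,du\to0.
\end{equation*}
Along a subsequence, $\varepsilon(y_0+u)\to0$ for almost every $u$ in the unit ball. We call such a $u$ \emph{good}. We may also assume that $\rho/(1+\rho)\to\sigma^2>0$ and $y_0/(1+\rho)\to v$.

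\emph{2) The posterior is nearly Gaussian.} Write $\mu=\mu_{y_0}$, $\nu=\nu_{y_0}$, and $V(b)=f(b)-y_0$. By~\eqref{eq:post},
\begin{equation}\label{eq:tilt}
\mu_{y_0+u}=\mu\,e^{\ip uV}/M(u),
\end{equation}
where
\begin{equation*}
M(u)=\E_\mu e^{\ip uV}=e^{|u|^2/2}\,p(y_0+u)/p(y_0).
\end{equation*}
For good $u$, we may replace $p$ by $\gamma$ in the limit, so
\begin{equation*}
M(u)\to\exp\bigl(\sigma^2|u|^2/2-\ip vu\bigr).
\end{equation*}
The functions $M$ are convex and the good points are dense, so this holds throughout the open unit ball. Thus, under $\mu$, the vector $V$ converges weakly to $\Nor(-v,\sigma^2I_N)$.

\emph{3) The metric is nearly additive.} Since $\|\mu-\nu\|_1\to0$, we have $\nu/\mu\to1$ in $\mu$-probability. Similarly, for good $u$, we have $\nu_{y_0+u}/\mu_{y_0+u}\to1$ in $\mu_{y_0+u}$-probability. This also holds in $\mu$-probability, since by~\eqref{eq:tilt} the ratio $\mu/\mu_{y_0+u}$ is tight under $\mu$. Consequently,
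\begin{equation*}
\ip uV-\log M(u)-\log(\nu_{y_0+u}/\nu)\to0
\end{equation*}
in $\mu$-probability, and the last logarithm is additive. Taking $N$ linearly independent good vectors, we obtain additive maps $G(b)=\sum_jg_j(b_j)\in\R^N$ with $V-G\to0$ in $\mu$-probability.

By~\eqref{eq:post}, $|V|^2$ equals a constant minus $2\log(\mu/P)$. The function $\log(\nu/P)$ is additive because $P$ is a product. Hence there are additive functions $Q$ with $|V|^2-Q\to0$ in $\mu$-probability. We may now replace $\mu$ by $\nu$. Under this product distribution, $G$ converges weakly to $\Nor(-v,\sigma^2I_N)$ and $|G|^2-Q\to0$ in probability.

\emph{4) Four-point comparison.} Draw $B$ and $B'$ independently from $\nu$, and put
\begin{equation*}
W_S=\sum_{j\in S}\bigl(g_j(B_j)-g_j(B'_j)\bigr).
\end{equation*}
Consider any sequence of sets $S$. All four labels $B,B',\tilde B,\tilde B'$ have distribution $\nu$. The combination in~\eqref{eq:add} equals $2\ip{W_S}{W_{S^c}}$ for $|G|^2$ and zero for $Q$. Therefore
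\begin{equation}\label{eq:orth}
\ip{W_S}{W_{S^c}}\to0\quad\text{in probability}.
\end{equation}

The vectors $W_S$ and $W_{S^c}$ are independent and symmetric, and their sum converges weakly to $\Nor(0,2\sigma^2I_N)$. Each is tight, since symmetry gives $\Pr\{|W_S|>t\}\le2\Pr\{|W_S+W_{S^c}|>t\}$. By Cram\'er's theorem, their limits along any weakly convergent subsequence are independent centered Gaussian vectors, with covariances $K$ and $2\sigma^2I_N-K$. By~\eqref{eq:orth}, $\operatorname{tr}(K(2\sigma^2I_N-K))=0$, so each eigenvalue of $K$ is $0$ or $2\sigma^2$. It follows that every limit point of $J(S)=\E\,e^{-|W_S|^2/2}$ belongs to
\begin{equation}\label{eq:values}
\bigl\{(1+2\sigma^2)^{-r/2}:r=0,1,\dots,N\bigr\}.
\end{equation}

If $S$ has one element, then $W_S$ takes at most three values, so a Gaussian limit must be zero. Hence $\max_j\E\min\{|W_{\{j\}}|,1\}\to0$. As $t$ runs from $0$ to $m$, the value $J(\{1,\dots,t\})$ therefore moves from $1$ to $(1+2\sigma^2)^{-N/2}+o(1)$ in steps that are uniformly $o(1)$. For suitable $t$, it converges to the midpoint between $1$ and $(1+2\sigma^2)^{-1/2}$. This contradicts~\eqref{eq:values}.
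\end{IEEEproof}

\begin{remark}
The proof uses the binary alphabet only to bound the number of values of $W_{\{j\}}$. Theorem~\ref{th:high} thus also holds for independent digits from any fixed finite alphabet.
\end{remark}

\subsection{Low SNR}

In the next three lemmas, we consider a sequence of schemes with
\begin{equation}\label{eq:low}
\rho\to0,\qquad D+T\le N\rho^4.
\end{equation}
Implied constants may depend on $N$, but not on the scheme. We put $X^*\sim\Nor(0,\rho I_N)$ and
\begin{equation*}
\xi=\rho^{-1/2}X\,\mathbf 1\{|X|\le1\}.
\end{equation*}
The first lemma expresses the familiar link between a small shaping loss and moment matching~\cite{WuVerdu}, in a form that requires no assumption on the tails of $X$.

\begin{lemma}\label{lem:mom}
Under~\eqref{eq:low}, $\Pr\{|X|>1\}=O(\rho^2)$ and $\E|\xi|^4=O(1)$. The moments of $\xi$ of degree at most three converge to those of $\Nor(0,I_N)$.
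\end{lemma}

\begin{IEEEproof}
For $0\le s<1/2$ and scalar arguments, the function
\begin{equation}\label{eq:ts}
t_s(y)=(1-2s)^{-1/2}e^{-sy^2/(1-2s)}
\end{equation}
satisfies $\E\,t_s(x+Z_1)=e^{-sx^2}$. Taking products and derivatives, we see that if $F(x)$ is a polynomial times $e^{-s|x|^2}$ with $0<s<1/2$, then $F(x)=\E\,\psi(x+Z)$ for a bounded function $\psi$. Pinsker's inequality then gives
\begin{equation}\label{eq:test}
\E F(X)-\E F(X^*)=O(\sqrt D)=O(\rho^2).
\end{equation}
By linearity, this applies to $F(x)=(1-e^{-|x|^2/8})^2$. Hence $\E\min\{|X|^4,1\}=O(\rho^2)$, which proves the first two claims.

Next, let $F$ be a monomial of degree $d\in\{1,2,3\}$ times $e^{-|x|^2/4}$. It differs from the same monomial times $\mathbf 1\{|x|\le1\}$ by $O(\min\{|x|^{d+2},1\})$. The expectation of this error is $O(\rho^{3/2})$ for $d=1$ and $O(\rho^2)$ for $d=2,3$. Dividing~\eqref{eq:test} by $\rho^{d/2}$ proves the last claim.
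\end{IEEEproof}

Schemes that are optimal to first order in $\rho$ are linear images of a hypercube~\cite{AA11,AA13}. The following lemma shows that under~\eqref{eq:low}, only the cube itself remains.

\begin{lemma}\label{lem:cube}
Under~\eqref{eq:low}, the bits can be renumbered and the coordinates orthogonally transformed so that $\Pr\{B_k=1\}\to1/2$ for $k\le N$ and
\begin{equation}\label{eq:cube}
X/\sqrt\rho-(2B_1-1,\dots,2B_N-1)\to0
\end{equation}
in probability.
\end{lemma}

\begin{IEEEproof}
Draw two labels independently from $P$, and let $\xi,\xi',\tilde\xi,\tilde\xi'$ correspond to the four labels. Except with probability $O(\rho^2)$, all four points have norm at most one. In that case, $\delta_S$ is at least a positive constant times $|a|^2+q^2$. Lemma~\ref{lem:rect} therefore gives, uniformly in $S$,
\begin{gather}
\E|\xi+\xi'-\tilde\xi-\tilde\xi'|^2=O(\rho),\label{eq:mid}\\
|\xi-\xi'|^2-|\tilde\xi-\tilde\xi'|^2\to0\quad\text{in probability}.\label{eq:len}
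\end{gather}

Let $\chi_j$ be $B_j$ normalized to zero mean and unit variance. Expand $\xi=\sum_Ac_A\prod_{j\in A}\chi_j$, where $A$ runs over the subsets of $\{1,\dots,m\}$. By orthonormality, the left side of~\eqref{eq:mid} equals $4\sum|c_A|^2$, summed over the sets $A$ that meet both $S$ and $S^c$. A uniformly random $S$ splits any $A$ with $|A|\ge2$ with probability at least $1/2$. Hence $\sum_{|A|\ge2}|c_A|^2=O(\rho)$. With $c_j=c_{\{j\}}$ and $G=\sum_jc_j\chi_j$, Lemma~\ref{lem:mom} now yields
\begin{equation}\label{eq:lin}
\E|\xi-G|^2\to0,\qquad\sum_jc_jc_j^{\mathsf T}\to I_N.
\end{equation}

Put $W_S=\sum_{j\in S}c_j(\chi_j-\chi'_j)$. By~\eqref{eq:len} and~\eqref{eq:lin}, $\ip{W_S}{W_{S^c}}\to0$ in probability for any sequence of sets $S$. The variables $|G|^2$ are uniformly integrable, by~\eqref{eq:lin} and $\E|\xi|^4=O(1)$. The same holds for $|W_S|^2$ and $|W_{S^c}|^2$, since these vectors are conditional expectations of $G(B)-G(B')$. By independence, it also holds for $|W_S|^2|W_{S^c}|^2$. Thus
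\begin{equation*}
4\sum_{i\in S,\,j\notin S}\ip{c_i}{c_j}^2=\E\ip{W_S}{W_{S^c}}^2\to0.
\end{equation*}
For some $S$, the left side is at least its average over all $S$, which is $\sum_{i\ne j}\ip{c_i}{c_j}^2$. So this last sum tends to zero.

Taking the trace, the squared Frobenius norm, and the operator norm in~\eqref{eq:lin}, we obtain
\begin{equation*}
\sum_j|c_j|^2\to N,\quad\sum_j|c_j|^4\to N,\quad\max_j|c_j|^2\le1+o(1).
\end{equation*}
Hence $\sum_j|c_j|^2\bigl|1-|c_j|^2\bigr|\to0$. It follows that exactly $N$ of the $c_j$ have norms tending to one, while the squared norms of the others sum to $o(1)$. These $N$ vectors are asymptotically orthonormal. After renumbering and an orthogonal change of coordinates, $\E(\xi_k-\chi_k)^2\to0$ for $k\le N$.

Since $\chi_k^2$ is then uniformly integrable, $\Pr\{B_k=1\}$ stays away from $0$ and $1$, so $\chi_k$ is bounded. Together with $\E|\xi|^4=O(1)$, this gives $\E\chi_k^3=\E\xi_k^3+o(1)\to0$. Therefore $\Pr\{B_k=1\}\to1/2$, and~\eqref{eq:cube} follows.
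\end{IEEEproof}

Rare points of large amplitude could still supply the fourth moment that the cube lacks. The next lemma excludes this. The reason is that a distant point cannot complete a rectangle with edges in all $N$ directions.

\begin{lemma}\label{lem:tail}
Under~\eqref{eq:low}, for every fixed $L\ge1$,
\begin{equation*}
\E\bigl[|X|^2\,\mathbf 1\{77N\sqrt\rho<|X|\le L\}\bigr]=O(\rho^3),
\end{equation*}
where the implied constant may depend on $L$.
\end{lemma}

\begin{IEEEproof}
We use the coordinates of Lemma~\ref{lem:cube}, with unit vectors $e_k$. Below, $c>0$ depends only on $N$ and $L$ and may change from line to line. Condition on a label $B$ with $77N\sqrt\rho<|X|\le L$. Choose $k$ with $|X_k|\ge|X|/\sqrt N$, and let $S=\{k\}$.

Let $d=\tilde X'-X'$ and $\eta=\sqrt{\rho/N}$, and consider the event that $|X'|\le2\sqrt{N\rho}$ and $d$ is within $\eta$ of $\pm2\sqrt\rho\,e_k$. For given $k$, this event depends on $B$ only through $B_k$. By Lemma~\ref{lem:cube}, its probability tends to $1/2$ for either value of $B_k$, so it eventually exceeds $1/3$. On this event we have $\alpha\ge c$, and we claim that
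\begin{equation}\label{eq:claim}
\delta_{\{k\}}\ge c\rho|X|^2.
\end{equation}

Suppose first that $|a|\ge\eta$. If $\beta\le\alpha/2$, the first term of~\eqref{eq:delta} is at least $c$. Otherwise, the second term is at least $c\rho$. Since $|X|\le L$, \eqref{eq:claim} holds in both cases.

Suppose now that $|a|<\eta$. The vector $w=2d+a$ is within $3\eta$ of $\pm4\sqrt\rho\,e_k$, so $|w|\le7\sqrt\rho$ and $|\ip Xw|\ge\eta|X|$. From $\tilde X-\tilde X'=X-X'-w$, we get $q=2\ip{X-X'}{w}-|w|^2$, and hence
\begin{equation*}
|q|\ge2\eta|X|-77\sqrt N\rho\ge\eta|X|.
\end{equation*}
Both diagonals have bounded length, so $(\alpha-\beta)^2\ge cq^2$, and~\eqref{eq:claim} holds again.

Averaging~\eqref{eq:claim} shows that $c\rho$ times the expectation in the lemma is at most $\sum_{k\le N}\E\,\delta_{\{k\}}$. This sum is $O(\rho^4)$ by Lemma~\ref{lem:rect}.
\end{IEEEproof}

We can now determine the leading term of the loss.

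\begin{theorem}\label{th:low}
For every $N$,
\begin{equation*}
\lim_{\rho\to0}\frac{\Delta_N(\rho)}{\rho^4}=\frac1{12}.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Antipodal signaling in each dimension has the rate
\begin{align*}
R&=\rho-\E\log\cosh(\rho+\sqrt\rho\,Z_1)\\
&=\frac\rho2-\frac{\rho^2}4+\frac{\rho^3}6-\frac{5\rho^4}{24}+O(\rho^5),
\end{align*}
so its loss is $\rho^4/12+O(\rho^5)$.

For the converse, Lemma~\ref{lem:dec} shows that schemes with $D+T>N\rho^4$ lose more than $\rho^4$. It thus suffices to prove $\liminf D/\rho^4\ge N/12$ under~\eqref{eq:low}. Fix $0<s<1/2$, and in the coordinates of Lemma~\ref{lem:cube} define
\begin{equation*}
F_s(x)=e^{-s|x|^2}\sum_{k=1}^Nx_k^4.
\end{equation*}
We split $\E F_s(X)$ into three parts. The region $|X|\le77N\sqrt\rho$ contributes $(N+o(1))\rho^2$, by~\eqref{eq:cube} and bounded convergence. The region $77N\sqrt\rho<|X|\le L$ contributes $O(\rho^3)$, by Lemma~\ref{lem:tail}. The region $|X|>L$ contributes at most $O(\rho^2)\sup_{|x|>L}F_s(x)$, by Lemma~\ref{lem:mom}. Letting $L\to\infty$ after $\rho\to0$ gives $\E F_s(X)=(N+o(1))\rho^2$. On the other hand, $\E F_s(X^*)=(3N+o(1))\rho^2$.

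By~\eqref{eq:ts}, $F_s(x)=\E\,\psi_s(x+Z)$ for the bounded function
\begin{equation*}
\psi_s(y)=\sum_{k=1}^N\frac{\partial^2t_s}{\partial s^2}(y_k)\prod_{l\ne k}t_s(y_l).
\end{equation*}
Let $v_s$ be the variance of $\psi_s(Z)$. The variational formula for relative entropy gives, as $\lambda\to0$ and $\rho\to0$,
\begin{align*}
D&\ge-\lambda\,\E_p\psi_s-\log\E_\gamma e^{-\lambda\psi_s}\\
&=\lambda(2N+o(1))\rho^2-\tfrac12\lambda^2(v_s+o(1)).
\end{align*}
The choice $\lambda=2N\rho^2/v_s$ yields $\liminf D/\rho^4\ge2N^2/v_s$. As $s\to0$, the function $\psi_s$ tends to $\sum_k(y_k^4-6y_k^2+3)$ and is dominated by a fixed polynomial. Hence $v_s\to24N$, which completes the proof.
\end{IEEEproof}

\subsection{Any SNR}

The two previous theorems, together with a simple estimate for Gray labelings, give the order of the loss at every SNR.

\begin{theorem}\label{th:all}
There are constants $\kappa_N>0$ and $\kappa<\infty$, the latter independent of $N$, such that for all $\rho>0$,
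\begin{equation*}
\kappa_N\min\{\rho^4,1\}\le\Delta_N(\rho)\le\kappa\min\{\rho^4,1\}.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
The lower bound follows from Theorems~\ref{th:high} and~\ref{th:low}. Using a scalar scheme in each dimension shows that $\Delta_N\le\Delta_1$. By Theorem~\ref{th:low} and $\Delta_1\le C$, it remains to bound $\Delta_1(\rho)$ for $\rho\ge1$.

Take the equiprobable points $\pm1,\pm3,\dots,\pm(M-1)$ with the binary reflected Gray code, where $M=2^m$ is largest subject to $(M^2-1)/3\le\rho$. Then $\log M\ge C(\rho)-\log2$. With a suitable numbering, the $j$th bit changes at $M2^{-j}$ of the midpoints between adjacent points. A given midpoint separates $X$ from $Y$ with probability at most
\begin{equation*}
\frac2M\sum_{i\ge0}\Pr\{Z>2i+1\}<\frac1{2M}.
\end{equation*}
A nearest-point decision therefore errs in the $j$th bit with probability at most $2^{-j-1}$. By Fano's inequality,
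\begin{equation*}
\sum_jH(B_j|Y)\le\sum_{i\ge2}2^{-i}(1+i\log2)<2.
\end{equation*}
Hence $\Delta_1(\rho)<3$.
\end{IEEEproof}

\begin{remark}
The constant $\kappa_N$ must depend on $N$. For large $N$, a code with rate close to $C(\rho)$ and small error probability can itself serve as the constellation. Fano's inequality, applied to each bit, then shows that $\Delta_N(\rho)\to0$ as $N\to\infty$ for fixed $\rho$.
\end{remark}

\section{Extensions}

\subsection{Flat Fading Channels}

Let $Y=AX+Z$, where the scalar gain $A$ is independent of $(B,Z)$ and known to the receiver. For $N=2$, the gain may be complex. We assume that the ergodic capacity $\E\,C(|A|^2\rho)$ is finite and positive. The next corollary is obtained by applying Theorem~\ref{th:all} to each value of $A$.

\begin{corollary}
For every scheme, the BICM rate $\frac1N\sum_jI(B_j;Y|A)$ lies below the ergodic capacity by at least
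\begin{equation*}
\kappa_N\,\E\min\{|A|^8\rho^4,1\}>0.
\end{equation*}
\end{corollary}

\subsection{Dependent Bits}

Our converse uses the independence of the bits. For an arbitrary distribution of $B$ and $N=1$, a decoder with the bit-wise metric $\nu_y(b)$ achieves the rate~\cite{Boch}
\begin{equation}\label{eq:bmd}
H(B)-\sum_jH(B_j|Y)=I(X;Y)-T
\end{equation}
whenever it is positive. The next theorem shows that this rate can approach capacity. The constellation is a sum of antipodal signals, as in~\cite{Duan}. The label distribution is the Curie--Weiss model of statistical physics, and the factorization below is the Hubbard--Stratonovich transformation~\cite{Hubbard}, with the channel output as the auxiliary variable.

\begin{theorem}\label{th:dep}
Fix $\rho>0$. For all large $m$, there are a one-to-one map $f:\{0,1\}^m\to\R$ and a distribution of $B$ with $\E X^2=\rho$, such that $T=0$ and the rate~\eqref{eq:bmd} is $C(\rho)-O(m^{-2})$.
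\end{theorem}

\begin{IEEEproof}
Choose positive, rationally independent numbers $\omega_j$ with $\sum_j\omega_j^2=1$ and $\omega_j^2\le2/m$. For $0<s<1$, let $\theta_j=\sqrt s\,\omega_j$ and
\begin{equation*}
f(b)=\sum_j\theta_j(2b_j-1),\qquad P(b)\propto e^{f(b)^2/2}.
\end{equation*}
Then $f$ is one-to-one and
\begin{equation*}
P(b)\phi(y-f(b))\propto e^{-y^2/2}\prod_je^{\theta_j(2b_j-1)y}.
\end{equation*}
The posterior is a product for every $y$, so $T=0$. Summing over $b$ gives
\begin{equation*}
p(y)\propto e^{-y^2/2}\prod_j\cosh(\theta_jy)=e^{-(1-s)y^2/2}e^{-r(y)}.
\end{equation*}
Here $0\le r(y)\le y^4/(6m)$, because $0\le u^2/2-\log\cosh u\le u^4/12$.

For fixed $s$, dominated convergence gives $\E X^2\to s/(1-s)$ as $m\to\infty$. Fix $0<s_1<\rho/(1+\rho)<s_2<1$. By continuity in $s$, for all large $m$ there is an $s\in[s_1,s_2]$ with $\E X^2=\rho$.

For this $s$, we have $C(\rho)-I(X;Y)=\mathsf D(p\|\gamma)$. Let $\gamma_s$ be the density of $\Nor(0,1/(1-s))$. Among Gaussian densities, $\gamma$ minimizes the relative entropy from $p$, since it has the same mean and variance. Bounding relative entropy by the chi-square divergence, we obtain
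\begin{equation*}
\mathsf D(p\|\gamma)\le\mathsf D(p\|\gamma_s)\le\frac{\E_{\gamma_s}r^2}{(\E_{\gamma_s}e^{-r})^2}=O(m^{-2}),
\end{equation*}
which completes the proof.
\end{IEEEproof}

Theorem~\ref{th:dep} also marks the scope of the converse. Theorem~\ref{th:all} bounds the BICM rate~\eqref{eq:rate}, and it cannot be extended to arbitrary codes with bit-wise decoding.

\section{Conclusions}

We showed that no choice of constellation, labeling, and bit probabilities allows BICM to approach the AWGN capacity in a fixed number of dimensions. The least possible loss is of order $\min\{\rho^4,1\}$, and at low SNR no scheme improves on the leading term $\rho^4/12$ of antipodal signaling. The loss is tied to the independence of the bits, since dependent bits remove it without giving up bit-wise decoding.

The proof of Theorem~\ref{th:high} relies on compactness and gives no numerical value for $\kappa_N$. The exact loss at a given SNR, and its rate of decay with the dimension, remain to be determined.

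\end{document}
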